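\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definitions}{Definitions}

\newcommand{\Case}[1]{\smallskip\noindent\emph{Case #1:}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sC}{\mathsf{C}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}\newcommand{\sF}{\mathsf{F}}\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}\newcommand{\sN}{\mathsf{N}}\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}\newcommand{\sS}{\mathsf{S}}\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}\newcommand{\sV}{\mathsf{V}}\newcommand{\sW}{\mathsf{W}}
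\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\SSS}{\mathbb{S}}\newcommand{\kk}{\mathbf{k}}
\newcommand{\extn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\thick}{\mathsf{thick}}\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}\DeclareMathOperator{\coh}{\mathsf{coh}}

\title[Simple-minded systems in negative cluster categories]{Simple-minded systems and their mutations in negative cluster categories of hereditary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Coelho Sim\~oes' classification of $w$-simple-minded systems from the category generated by a spherical object to the negative cluster category of any Ext-finite hereditary category with Serre duality. We determine when such systems exist and which collections can be completed to one. We give optimal bounds for the number of mutations and prove a transitivity theorem for mutation. We also give a version of the overarc criterion that holds in every Hom-finite Krull--Schmidt triangulated category.
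\end{abstract}

\maketitle

\section*{Introduction}

Simple-minded systems \cite{KL} axiomatise the simple modules in a stable module category. Their higher versions, the $w$-simple-minded systems, are to $(-w)$-Calabi--Yau (CY) categories what cluster-tilting subcategories are to positive CY categories. Throughout, $w\geq 1$ is the integer written $|w|$ in \cite{CS17}.

In \cite{CS17}, Coelho Sim\~oes described these systems in the category $\sT_{-w}$ generated by a $(-w)$-spherical object, using arcs in an $\infty$-gon. Her main theorem says that three conditions on a $w$-Riedtmann configuration $\sS$ in $\sT_{-w}$ are equivalent: $\sS$ is simple-minded; each of its arcs has an overarc; the extension closure $\extn{\sS}$ is functorially finite. She also showed that a $w$-simple-minded system has exactly $w-1$ mutations at each member, and that a $w$-Riedtmann configuration has at most $w-1$.

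Coelho Sim\~oes and Pauksztello \cite{CSP} proved that the first and third conditions are equivalent in any Hom-finite Krull--Schmidt triangulated category. This leaves the problem of finding a general form of the second condition, which is the one that can be checked. For the negative cluster category of a finite acyclic quiver, $w$-simple-minded systems correspond to simple-minded collections in a fundamental domain. This is due to Iyama and Jin \cite{IJ} in Dynkin type and to Coelho Sim\~oes, Pauksztello and Ploog \cite{CSPP} in general. These results, like Fushimi's recent reconstruction theorem \cite{Fu}, concern finite systems. The systems of $\sT_{-w}$ are infinite, and the correspondence of \cite{CSPP} fails for them (Remark~\ref{rem:fails}).

Our first result needs no Calabi--Yau or hereditary hypothesis. Call a collection $\sS$ \emph{locally finite} if each object receives non-zero morphisms from only finitely many members of $\sS$.

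\begin{introtheorem}[see Theorems~\ref{thm:CSP} and \ref{thm:towers}]\label{A}
A $w$-Riedtmann configuration $\sS$ in a Hom-finite Krull--Schmidt triangulated category is a $w$-simple-minded system if and only if it is locally finite and there is no infinite sequence of non-split triangles $m_{n-1}\to m_n\to s_n\to\Sigma m_{n-1}$ $(n\geq1)$ with $m_0$ and all $s_n$ in $\sS$.
\end{introtheorem}

The main results concern the \emph{negative cluster category}
\[
\sC_{-w}(\sH)=\sD^b(\sH)/\SSS\Sigma^w
\]
of an arbitrary Ext-finite hereditary abelian category $\sH$ whose derived category has a Serre functor $\SSS$. Finite-dimensional graded $\kk[X]$-modules give $\sT_{-w}$. Other examples come from locally finite quivers without infinite paths (of any representation type), thread quivers \cite{BvR}, tubes and weighted projective curves. In general there is no arc model.

The \emph{$j$-th layer} $\sS_j$ of a collection $\sS$ in $\sC_{-w}(\sH)$ consists of the indecomposables $x\in\sH$ such that $\Sigma^jx$ represents a member of $\sS$. We call $\sS$ \emph{bounded} if it is locally finite and the Ext-quiver of each layer has no infinite path, in either direction. In $\sT_{-w}$, a Riedtmann configuration is bounded exactly when each of its arcs has an overarc (Subsection~\ref{sec:spherical}). So the next theorem contains \cite[Theorem A]{CS17}.

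\begin{introtheorem}[see Theorems~\ref{thm:ff} and \ref{thm:class}]\label{B}
Let $\sS$ be a $w$-orthogonal collection in $\sC_{-w}(\sH)$. Then $\extn{\sS}$ is functorially finite if and only if $\sS$ is bounded. If $\sS$ is maximal, for instance a $w$-Riedtmann configuration, these conditions hold if and only if $\sS$ is a $w$-simple-minded system.
\end{introtheorem}

\begin{introtheorem}[see Theorems~\ref{thm:exist} and \ref{thm:complete}]\label{C}
Let $\sH$ be connected. Then $\sC_{-w}(\sH)$ has a $w$-simple-minded system if and only if $\sD^b(\sH)$ is the union of an ascending sequence of thick subcategories generated by exceptional sequences. In that case, a $w$-orthogonal collection is contained in a $w$-simple-minded system if and only if it is bounded.
\end{introtheorem}

In particular, existence does not depend on $w$. For finite simple-minded collections in $\sD^b(\sH)$, acyclicity of the Ext-quiver plays a similar role in work of Dai and Fu \cite{DF}.

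As in \cite{CS17}, a mutation replaces one member of a configuration by a different object.

\begin{introtheorem}[see Theorems~\ref{thm:count} and \ref{thm:riedtmann}]\label{D}
In $\sC_{-w}(\sH)$, a $w$-simple-minded system has exactly $w-1$ mutations at each member. A $w$-Riedtmann configuration has at most $w$ mutations at each member, and at most $w-1$ at a directing member. Both bounds are attained for every $w$.
\end{introtheorem}

All indecomposables of $\sT_{-w}$ are directing, which accounts for the bound found in \cite{CS17}. Theorem~\ref{D} does not extend to all $(-w)$-CY categories (Remark~\ref{rem:general}).

Our last result says that mutation reaches every system. A \emph{move} passes from one $w$-simple-minded system to another by replacing one object if $w\geq2$, and at most two objects if $w=1$. By Theorem~\ref{D}, one object would not suffice when $w=1$.

\begin{introtheorem}[see Theorem~\ref{thm:trans}]\label{E}
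Let $\sH$ be connected and let $\sS,\sS'$ be $w$-simple-minded systems in $\sC_{-w}(\sH)$. There is a sequence of moves starting at $\sS$ and converging to $\sS'$. It can be chosen finite if and only if $\sS\setminus\sS'$ is finite.
\end{introtheorem}

\section{Definitions and basic properties}

We work over an algebraically closed field $\kk$ and write $(-)^\vee$ for the $\kk$-dual. Categories are essentially small and $\kk$-linear. A \emph{collection} is a possibly infinite set of isomorphism classes of indecomposable objects. We often omit the last morphism of a triangle.

\subsection{The objects}
Let $\sT$ be a Hom-finite Krull--Schmidt triangulated category. As usual, $\mathsf X*\mathsf Y$ consists of the middle terms of triangles $x\to t\to y$ with $x\in\mathsf X$ and $y\in\mathsf Y$. We write $\extn{\sS}$ for the extension closure of $\sS$, and $(\sS)_n$ for the objects having a filtration with at most $n$ factors from $\sS$.

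\begin{definitions}
A collection $\sS$ is \emph{$w$-orthogonal} if $\dim\Hom(s,t)=\delta_{st}$ and $\Hom(\Sigma^is,t)=0$ for all $s,t\in\sS$ and $0<i<w$. It is \emph{$\infty$-orthogonal} if this holds for all $i>0$. A $w$-orthogonal collection is
\begin{enumerate}
\item a \emph{$w$-simple-minded system} if $\sT=\extn{\sS,\Sigma\sS,\dots,\Sigma^{w-1}\sS}$;
\item a \emph{$w$-Riedtmann configuration} if for each $x\neq0$ there are $0\leq i,j<w$ with $\Hom(\Sigma^i\sS,x)\neq0$ and $\Hom(\Sigma^jx,\sS)\neq0$.
\end{enumerate}
\end{definitions}

In a $(-w)$-CY category, either half of (2), imposed for all $x$, implies the other. A $w$-Riedtmann configuration is clearly a maximal $w$-orthogonal collection.

\begin{lemma}[{\cite{Du}; see \cite[Lemmas 1.1, 2.3 and 2.6]{CSP}}]\label{lem:dugas}
Let $\sS$ be $1$-orthogonal.
\begin{enumerate}
\item $\extn{\sS}$ is closed under summands. If $s\in\sS$ and $a\in(\sS)_n$, the cone of a non-zero map $s\to a$ lies in $(\sS)_{n-1}$.
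\item If $a\to x$ is a minimal right $\extn{\sS}$-approximation with cone $y$, then $\Hom(\sS,y)=0$ and $\Hom(\sS,a)\to\Hom(\sS,x)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Proposition 2.13]{CSP}}]\label{thm:CSP}
A collection $\sS$ is a $w$-simple-minded system if and only if it is a $w$-Riedtmann configuration and $\extn{\sS}$ is contravariantly finite. In this case $\extn{\sS}$ is functorially finite.
\end{theorem}

If $\sR$ is $\infty$-orthogonal, then $\extn{\sR}$ is the heart of a bounded t-structure on $\thick\sR$. It is a length category with simple objects $\sR$; see \cite[\S1.2]{BCPW}. If also $\thick\sR=\sT$, then $\sR$ is called a \emph{simple-minded collection}.

\subsection{The categories}
Let $\sH$ be a hereditary abelian category with finite-dimensional $\Hom$ and $\Ext^1$ spaces, such that $\sD=\sD^b(\sH)$ has a Serre functor $\SSS$. In $\sD$ we put $\Hom^*(x,y)=\bigoplus_i\Hom(x,\Sigma^iy)$. Perpendicular categories ${}^\perp\mathsf X$ and $\mathsf X^\perp$ always refer to $\Hom^*$.

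An indecomposable object of $\sD$ lies in $\Sigma^d\sH$ for a unique $d$, its \emph{degree}. A non-zero morphism between indecomposables raises the degree by $0$ or $1$. If $x\in\sH$ is indecomposable, then $\SSS x$ has degree $0$ if $x$ is projective and $1$ otherwise, while $\SSS^{-1}x$ has degree $0$ if $x$ is injective and $-1$ otherwise \cite[\S I.3]{RV}. A thick subcategory of $\sD$ is the bounded derived category of its intersection with $\sH$ \cite{Br}. This intersection is hereditary and \emph{wide}, i.e.\ closed under kernels, cokernels and extensions. The extension closure of a $1$-orthogonal collection in $\sH$ is also wide \cite{Ri}.

Put $\Phi=\SSS\Sigma^w$ and $\sC=\sC_{-w}(\sH)=\sD/\Phi$. The functor $\Phi$ raises degrees by $w$ or $w+1$ and is induced by a dg bimodule. Hence $\sC$ is triangulated and the projection $\sD\to\sC$ is exact \cite[\S9.9]{Ke}. The category $\sC$ is Hom-finite, Krull--Schmidt and $(-w)$-CY.

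Let $\sU\subseteq\sD$ consist of the objects whose indecomposable summands have degree $\geq0$. Let $\sV$ consist of the objects $x$ such that those of $\Phi^{-1}x$ have degree $<0$. Both are extension-closed, $\Sigma\sU\subseteq\sU$ and $\Sigma^{-1}\sV\subseteq\sV$. Each $\Phi$-orbit of indecomposables meets the \emph{fundamental domain} $\sF=\sU\cap\sV$ once. The indecomposables of $\sF$ are those of degrees $0,\dots,w-1$ and the $\Sigma^wx$ with $x\in\sH$ not injective. \emph{We identify collections in $\sC$ with their lifts to $\sF$.} Morphisms in $\sC$ carry a subscript.

\begin{lemma}[{cf.\ \cite[Lemma 3.4]{IJ}}]\label{lem:hom}
For $x,y\in\sF$ and $0\leq i\leq w$,
\[
\Hom_\sC(\Sigma^ix,y)\simeq\Hom(\Sigma^ix,y)\oplus\Hom(\Sigma^{w-i}y,x)^\vee .
\]
Hence a collection is $w$-orthogonal in $\sC$ if and only if it is $\infty$-orthogonal in $\sD$.
\end{lemma}
\begin{proof}
The left side is $\bigoplus_n\Hom(\Sigma^ix,\Phi^ny)$, and the $n$-th term is dual to $\Hom(\Sigma^{w-i}y,\Phi^{1-n}x)$. It vanishes for $n<0$ and for $n>1$, because negative powers of $\Phi$ send $\sF$ to negative degrees. For the last claim, note also that $\Hom(\Sigma^ix,y)=0$ for $i>w$.
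\end{proof}

\subsection{Ext-quivers}
Let $\sR$ be $\infty$-orthogonal in $\sD$. The quiver $Q(\sR)$ has vertex set $\sR$, and an arrow $r\to r'$ if $\Hom(r,\Sigma^ir')\neq0$ for some $i>0$. An \emph{incoming ray} is a path $\cdots\to r_1\to r_0$ and an \emph{outgoing ray} is a path $r_0\to r_1\to\cdots$. Vertices may repeat, so loops and oriented cycles give rays of both kinds.

We call $\sR$ \emph{locally finite in $\sD$} if for each $x\in\sD$ we have $\Hom^*(r,x)=0$ for almost all $r\in\sR$. By Serre duality, one may equally use $\Hom^*(x,r)$. The layers $\sS_j$ of a $w$-orthogonal collection $\sS$ in $\sC$ are $\infty$-orthogonal, and $\sS$ is bounded when it is locally finite in $\sC$ and no $Q(\sS_j)$ has a ray.

\begin{lemma}\label{lem:layers}
Let $\sS$ be $w$-orthogonal in $\sC$.
\begin{enumerate}
\item $\sS$ is locally finite in $\sC$ if and only if it is locally finite in $\sD$. In this case each layer is locally finite in $\sD$.
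\item Every ray in $Q(\sS)$ has a tail of constant degree.
\item $Q(\sS)$ has an incoming (outgoing) ray if and only if some $Q(\sS_j)$ has one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $x\in\sD$, only finitely many of the objects $\Sigma^ix$ and $\Phi^nx$ receive non-zero maps from a fixed finite range of degrees. Also, distinct members of a layer give distinct members of $\sS$. Both claims follow.

(2) An arrow $r\to r'$ forces $\deg r'\leq\deg r$, and the degrees in $\sS$ are bounded.

(3) One direction follows from (2). Conversely, $\Sigma^j\sS_j$ lies in the union of finitely many $\Phi^n\sS$. If $x\in\Phi^n\sS$, $y\in\Phi^m\sS$ and $n<m$, then $\Phi^{-m}x$ has degree $\leq-1$ and $\Phi^{-m}\Sigma y$ has degree $\geq1$, so $\Hom(x,\Sigma y)=0$. Thus the exponent is monotone along a ray in $Q(\Sigma^j\sS_j)$, and a tail of the ray lies in a single $\Phi^n\sS$.
\end{proof}

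\begin{lemma}\label{lem:uniserial}
Let $r_n\to\cdots\to r_0$ be a path of constant degree in $Q(\sR)$. There are non-split triangles $m_{i-1}\to m_i\to r_i$ with $m_0=r_0$ such that $m_n$ is uniserial in $\extn{\sR}$, with socle $r_0$ and top $r_n$. Along an incoming ray of constant degree, the construction continues indefinitely.
\end{lemma}
\begin{proof}
We may assume the degree is $0$. As $\sH$ is hereditary, $\Ext^1(r_i,m_{i-1})\to\Ext^1(r_i,r_{i-1})$ is surjective. Define $m_i$ by a class with non-zero image. No subquotient of length two of the resulting composition series splits, so $m_n$ is uniserial.
\end{proof}

\subsection{Some known results on exceptional sequences}
An object $e\in\sD$ is \emph{exceptional} if $\Hom^*(e,e)=\kk$. An \emph{exceptional sequence} is a finite sequence of exceptional objects in which $\Hom^*$ vanishes from later to earlier terms. We call a thick subcategory \emph{exceptional of rank $n$} if it is generated by such a sequence of length $n$. It is then admissible, i.e.\ its inclusion has both adjoints. An object $t\in\sH$ is \emph{rigid} if $\Ext^1(t,t)=0$.

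\begin{lemma}\label{lem:known}
\begin{enumerate}
\item If $a,b\in\sH$ and $\Ext^1(b,a)=0$, then the image of any map $a\to b$ is a summand of $a\oplus b$.
\item If $\Hom(x,\Sigma^ix)=0$ for all $i>0$, then the indecomposable summands of $x$ are exceptional and $\thick x$ is exceptional.
\item Let $t,u\in\sH$ be rigid with $\Ext^1(t,u)=0$, and let $0\to t\to t'\to u^n\to0$ be the universal extension. Then $t'\oplus u$ is rigid. Consequently, every exceptional subcategory is generated by a rigid object of $\sH$.
\item If $\sE'\subseteq\sE$ are exceptional, so are $\sE\cap{}^\perp\sE'$ and $\sE\cap\sE'^\perp$, and their rank is the difference of the ranks. The braid group acts transitively, up to shifts of the terms, on the exceptional sequences generating $\sE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the argument of Happel and Ringel \cite[Lemma 4.1]{HR}. Let $c$ be the image. Since $\Ext^1(b/c,a)\to\Ext^1(b/c,c)$ is onto, there is an exact sequence $0\to a\to c\oplus d\to b\to0$, and it splits.

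(2) For $x\in\sH$ this is \cite[Corollary 4.2]{HR}, whose proof needs only (1) and Hom-finiteness. In general, $\Hom^*(y,z)=0$ for indecomposable summands $y,z$ of $x$ with $\deg y>\deg z$, so we may treat one degree at a time.

(3) This is Bongartz's construction \cite{Bo}. We have $\Ext^1(u,t')=0$ by universality. The groups $\Ext^1(t,t')$ and $\Ext^1(t',u)$ vanish by hypothesis, and hence so does $\Ext^1(t',t')$. The last claim follows by induction on the rank.

(4) By (3), $\sE\cap\sH$ has a tilting object. By Happel's theorem \cite{Ha}, each of its blocks is derived equivalent to $\md\kk Q$ for a finite acyclic quiver $Q$, or to $\coh\mathbb X$ for a weighted projective line $\mathbb X$. In these categories every exceptional sequence extends to a generating one, and the braid group action is transitive \cite{CB,Me}. Braid moves place the additional terms on either side, so they generate the required perpendicular category.
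\end{proof}

\section{Functorial finiteness}

\subsection{Arbitrary triangulated categories}
Let $\sS$ be $1$-orthogonal in a Hom-finite Krull--Schmidt triangulated category $\sT$. A \emph{tower} on $x=x_0$ is a finite or infinite sequence of triangles $s_n\to x_{n-1}\to x_n$ in which $s_n\in\sS$ and the first map is non-zero. Up to rotation, the sequences in Theorem~\ref{A} are the infinite towers on objects of $\Sigma\sS$. The following criterion may be compared with the link between functorially finite hearts and enough injectives in \cite[\S2]{CSPP}.

\begin{theorem}\label{thm:towers}
The subcategory $\extn{\sS}$ is contravariantly finite if and only if $\sS$ is locally finite and there is no infinite tower on $\Sigma s$ for any $s\in\sS$.
\end{theorem}

\begin{lemma}\label{lem:tower}
An object $x$ has a right $\extn{\sS}$-approximation if and only if there is no infinite tower on $x$.
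\end{lemma}
\begin{proof}
If there is no infinite tower, some tower ends in an $x_n$ with $\Hom(\sS,x_n)=0$. The cocone of $x\to x_n$ lies in $\extn{\sS}$ and gives an approximation.

Conversely, take a triangle $a\to x\to y$ with $a\in(\sS)_m$ and $\Hom(\sS,y)=0$. A non-zero map $s_1\to x$ lifts to $a$. The octahedral axiom and Lemma~\ref{lem:dugas}(1) give a triangle $a_1\to x_1\to y$ with $a_1\in(\sS)_{m-1}$. By induction, towers on $x$ have length at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
If $a\to x$ is a right approximation and $s\in\sS$ is not a factor in a chosen filtration of $a$, then $\Hom(s,a)=0$, so $\Hom(s,x)=0$. Together with Lemma~\ref{lem:tower}, this proves necessity.

For sufficiency, call $g\colon y\to z$ \emph{$\sS$-monic} if $\Hom(\sS,g)$ is injective. We claim that an infinite tower on $y$ then gives one on $z$. Let $f\colon s\to y$ be non-zero with $s\in\sS$. Then $gf\neq0$, and $(1_s,g)$ extends to a morphism of triangles with third component $g_1\colon y_1\to z_1$ between the cones of $f$ and $gf$. It suffices to show that $g_1$ is $\sS$-monic. Let $h\colon t\to y_1$ satisfy $t\in\sS$ and $g_1h=0$. The composite $t\to y_1\to\Sigma s$ vanishes, so $h$ lifts to $h'\colon t\to y$. Now $gh'$ becomes zero in $z_1$, so $gh'=gfu$ for some $u\colon t\to s$. Hence $h'=fu$ and $h=0$, proving the claim.

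Given $x$, local finiteness lets us form the evaluation triangle $a\to x\to y\to\Sigma a$ with $a=\bigoplus_s\Hom(s,x)\otimes s$. Its last map is $\sS$-monic. By Lemma~\ref{lem:tower}, each $\Sigma s$ has an approximation. Hence so does $\Sigma a$, and by the claim and Lemma~\ref{lem:tower} so does $y$. Thus $x\in a*\extn{\sS}*y'$ for some $y'$ with $\Hom(\sS,y')=0$, and $x$ has an approximation.
\end{proof}

\subsection{Negative cluster categories}
In $\sC$, only the extensions inside individual layers matter.

\begin{theorem}\label{thm:ff}
Let $\sS$ be $w$-orthogonal in $\sC$. Then $\extn{\sS}$ is contravariantly (covariantly) finite in $\sC$ if and only if $\sS$ is locally finite and no $Q(\sS_j)$ has an incoming (outgoing) ray.
\end{theorem}

We first construct approximations in $\sD$.

\begin{lemma}\label{lem:approx}
Let $\sR$ be $\infty$-orthogonal and locally finite in $\sD$, with no incoming ray in $Q(\sR)$. Let $x\in\sD$ and $J\subseteq\bZ$. Let $\sG\subseteq\sR$ consist of the vertices having a path, possibly trivial, to some $r$ with $\Hom^*(r,x)\neq0$. Then there is a triangle $a\to x\to y$ with $a\in\extn{\Sigma^j\sG\mid j\in J}$ and $\Hom(\Sigma^j\sR,y)=0$ for all $j\in J$.
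\end{lemma}
\begin{proof}
Each vertex has finitely many immediate predecessors, so $\sG$ is finite by K\"onig's lemma. There are no oriented cycles. So the members $g_1,\dots,g_n$ of $\sG$ are exceptional and can be numbered with $\Hom^*(g_p,g_q)=0$ for $p<q$. Put $x_0=x$, and let $x_q$ be the cone of the evaluation map
\[
\bigoplus_{j\in J}\Hom(\Sigma^jg_q,x_{q-1})\otimes\Sigma^jg_q\longrightarrow x_{q-1}.
\]
Since $g_q$ is exceptional, $\Hom(\Sigma^jg_q,x_q)=0$ for $j\in J$, and the later steps do not change $\Hom^*(g_q,-)$. If $r\notin\sG$, then $\Hom^*(r,x)=0=\Hom^*(r,\sG)$. So we can take $y=x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
The two statements are exchanged by passing to $\sH^{\mathrm{op}}$, so we prove the first. If $\extn{\sS}$ is contravariantly finite, then $\sS$ is locally finite by Theorem~\ref{thm:towers}. An incoming ray in a layer would give an infinite tower by Lemma~\ref{lem:uniserial}, since $\sD\to\sC$ is exact and faithful.

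Conversely, assume the two conditions. By Lemmas~\ref{lem:layers}(1) and \ref{lem:approx}, the wide subcategories $\sW_j=\extn{\sS_j}\subseteq\sH$ are contravariantly finite in $\sD$. The preimage $\bigcup_j\Sigma^j\sS_j$ of $\sS$ is $1$-orthogonal in $\sD$, so $\Ext^1(\sW_j,\sW_{j+1})=0$.

Let $f\colon a\to z$ be a minimal right $\sW_j$-approximation of $z\in\sH$, with kernel $k$ and cokernel $c$. Its cone is $c\oplus\Sigma k$, so Lemma~\ref{lem:dugas}(2) gives
\begin{equation}\label{eq:min}
\Hom(\sW_j,c)=0,\qquad\Ext^1(\sW_j,k)=0,\qquad\Hom(\sW_j,k)=0.
\end{equation}

It suffices to approximate an indecomposable $x$, and after shifting both $x$ and $\sS$ we may assume $x\in\sH$. We show that three layers are enough. The minimal right $\Sigma^{-1}\sW_{-1}$-approximation of $x$ gives an exact sequence $0\to x\to x'\to a_{-1}\to0$ with $a_{-1}\in\sW_{-1}$ and $\Ext^1(\sW_{-1},x')=0$. Let $a_0\to x'$ be a minimal right $\sW_0$-approximation, with kernel $k_0$ and cokernel $c_0$. Let $a_1\to k_0$ be a minimal right $\sW_1$-approximation, with kernel $k_1$, image $b$ and cokernel $c_1$.

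We claim that $k_1=0$. Lemma~\ref{lem:known}(1), applied to $a_1\to k_0\subseteq a_0$, shows that $b$ is a summand of $a_0\oplus a_1$. By \eqref{eq:min}, $b\subseteq k_0$ has no non-zero summand in $\sW_0$. So $b\in\sW_1$, and therefore $k_1\in\sW_1$. Now \eqref{eq:min} gives $k_1=0$.

It follows that
\[
x\in\Sigma^{-1}a_{-1}*a_0*\Sigma a_1*y,\qquad\text{where } y=c_0\oplus\Sigma c_1 .
\]
For degree reasons, the only contributions to $\Hom_\sC(\sS,y)$ are
\[
\Hom(\sS_0,c_0),\quad\Hom(\sS_1,c_1),\quad\Ext^1(\sS_{-1},c_0),\quad\Ext^1(\sS_0,c_1).
\]
The first two vanish by \eqref{eq:min}. The last two vanish because $\Ext^1$ is right exact and $c_0$, $c_1$ are quotients of $x'$, $k_0$ respectively. So $x$ has a right $\extn{\sS}$-approximation in $\sC$.
\end{proof}

\section{Classification of $w$-simple-minded systems in $\sC_{-w}(\sH)$}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:class}
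For a $w$-orthogonal collection $\sS$ in $\sC$, the following are equivalent:
\begin{enumerate}
\item $\sS$ is a $w$-simple-minded system;
\item $\sS$ is bounded and maximal among $w$-orthogonal collections;
\item $\sS$ is bounded and is a simple-minded collection in $\sD$.
\end{enumerate}
\end{theorem}

\subsection{Reduction}\label{sec:reduction}
Fix a bounded $w$-orthogonal collection $\sS$ and put $\sN=\thick\sS\subseteq\sD$. By Lemma~\ref{lem:layers}, and Lemma~\ref{lem:approx} with $J=\bZ$ and its dual, $\sN$ is admissible. So each $x\in\sD$ has functorial triangles
\[
\rho x\to x\to b_x\qquad\text{and}\qquad a_x\to x\to\lambda x
\]
with $a_x,b_x\in\sN$, $\rho x\in{}^\perp\sN$ and $\lambda x\in\sN^\perp$. The functors $\rho$ and $\lambda$ restrict to inverse equivalences between $\sN^\perp$ and ${}^\perp\sN$, and $\SSS({}^\perp\sN)=\sN^\perp$. Hence
\[
\sD'={}^\perp\sN=\sD^b(\sH'),\qquad\text{where }\sH'=\sD'\cap\sH,
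\]
has Serre functor $\rho\SSS$, with inverse $\SSS^{-1}\lambda$. The fundamental domain of $\sC'=\sC_{-w}(\sH')$ is therefore
\[
\sF'=\{y\in\sD'\mid y\in\sU\text{ and }\lambda y\in\sV\}.
\]
Let
\[
\sZ=\{x\in\sF\mid\Hom(\Sigma^i\sS,x)=0=\Hom(\Sigma^ix,\sS)\text{ for all }i\geq0\}.
\]
By Lemma~\ref{lem:hom}, $x\in\sF$ lies in $\sZ$ if and only if $\Hom_\sC(\Sigma^i\sS,x)=0$ for $0\leq i\leq w$.

The next lemma says that Jin's reduction \cite{J2} respects fundamental domains. For finite quivers, compare \cite{CS12,CSPP}. Write $\sN_{\geq n}=\extn{\Sigma^i\sS\mid i\geq n}$, and similarly $\sN_{\leq n}$. Then $\sN_{\geq0}\subseteq\sU$ and $\sN_{\leq0}\subseteq\sV$.

\begin{lemma}\label{lem:reduction}
The functor $\rho$ restricts to an equivalence $\sZ\to\sF'$ which is bijective on $\Hom(\Sigma^ix,x')$ for all $i\geq0$. Hence $\sS\sqcup\sR\mapsto\rho\sR$ is a bijection from the $w$-orthogonal collections in $\sC$ containing $\sS$ to the $w$-orthogonal collections in $\sC'$.
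\end{lemma}
\begin{proof}
Let $x,x'\in\sZ$. Since $\Hom^*(b_x,\sS)=\Hom^*(x,\sS)$ and $\Hom^*(\sS,a_x)=\Hom^*(\sS,x)$, we have $b_x\in\sN_{\geq1}$ and $a_x\in\sN_{\leq-1}$. Thus $\rho x\in\sN_{\geq0}*x\subseteq\sU$ and $\lambda\rho x\simeq\lambda x\in x*\sN_{\leq0}\subseteq\sV$, so $\rho x\in\sF'$. As $\Hom(\sN_{\geq0},x')=0$, for $i\geq0$ we get
\[
\Hom(\Sigma^ix,x')\simeq\Hom(\Sigma^i\rho x,x')\simeq\Hom(\Sigma^i\rho x,\rho x').
\]

Now let $y\in\sF'$. Take the truncation triangle $a^+\to a_y\to a^-$ with $a^+\in\sN_{\geq0}$ and $a^-\in\sN_{\leq-1}$, and let $x$ be the cone of $a^+\to y$. By the octahedral axiom,
\begin{equation}\label{eq:lift}
x\in y*\Sigma a^+\qquad\text{and}\qquad x\in a^-*\lambda y.
\end{equation}
The first relation gives $\rho x\simeq y$, $x\in\sU$ and $\Hom(\Sigma^ix,\sS)=0$ for $i\geq0$. The second gives $x\in\sV$ and $\Hom(\Sigma^i\sS,x)=0$ for $i\geq0$. So $x\in\sZ$. The last assertion follows from Lemma~\ref{lem:hom}.
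\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
$(1)\Rightarrow(2)$. This follows from Theorems~\ref{thm:CSP} and \ref{thm:ff}.

$(2)\Rightarrow(3)$. Suppose $\sH'\neq0$, and choose $0\neq x\in\sH'$ with $\dim\Hom(x,x)$ minimal. The image of a non-zero non-invertible endomorphism of $x$ would have a smaller endomorphism space, so $\Hom(x,x)=\kk$. Then $\{x\}$ is $w$-orthogonal in $\sC'$, and Lemma~\ref{lem:reduction} contradicts maximality. So $\sD'=0$ and $\sN=\sD$.

$(3)\Rightarrow(1)$. We have $\sZ=0$ by Lemma~\ref{lem:reduction}. By Theorems~\ref{thm:CSP} and \ref{thm:ff}, it suffices to show that $\sS$ is a $w$-Riedtmann configuration. Suppose $\Hom_\sC(\Sigma^i\sS,x)=0$ for $0\leq i<w$. In $\sC$, complete a minimal right $\extn{\sS}$-approximation to a triangle $a\to\Sigma x\to y$. Then $\Hom_\sC(\Sigma^i\sS,y)=0$ for $i=0,1$ by Lemma~\ref{lem:dugas}(2), and for $2\leq i\leq w$ by $w$-orthogonality. Hence $y=0$ and $a\simeq\Sigma x$. Now $\Hom_\sC(a,\sS)\simeq\Hom_\sC(\Sigma^{w-1}\sS,x)^\vee=0$. As $a\in\extn{\sS}$, this forces $a=0$, so $x=0$.
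\end{proof}

For the later sections we need reduction to preserve boundedness.

\begin{proposition}\label{prop:reduction}
In Lemma~\ref{lem:reduction}, $\sS\sqcup\sR$ is bounded if and only if $\rho\sR$ is. Hence the $w$-simple-minded systems of $\sC$ containing $\sS$ correspond bijectively to those of $\sC'$.
\end{proposition}
\begin{proof}
Clearly $\sS\sqcup\sR$ generates $\sD$ if and only if $\rho\sR$ generates $\sD'$. So the second claim follows from the first and Theorem~\ref{thm:class}. For the first we use Lemma~\ref{lem:layers}, and treat local finiteness and rays in turn.

For $x\in\sD'$ we have $\Hom^*(x,r)=\Hom^*(x,\rho r)$. So if $\sR$ is locally finite in $\sD$, then $\rho\sR$ is locally finite in $\sD'$.

Conversely, let $\rho\sR$ be locally finite in $\sD'$. It is then locally finite in $\sD$, as $\Hom^*(\rho r,x)=\Hom^*(\rho r,\rho x)$. Since $\sD'$ and $\sS$ generate $\sD$, it suffices to fix $s\in\sS$ and show that $\Hom^*(s,r)=0$ for almost all $r\in\sR$. Let $\sG$ be the finite set of $t\in\sS$ with $\Hom^*(s,t)\neq0$. The subcategory $\sN^0=\thick(\sS\setminus\sG)$ is admissible, because $\sS\setminus\sG$ is bounded. Let $p$ be the projection of $\bigoplus_{t\in\sG}t$ to ${}^\perp\sN^0$. Then $\sN=\thick(p)*\sN^0$, so $\sN\cap p^\perp=\sN^0$. For almost all $r$, the object $y=\rho r$ satisfies $\Hom^*(p,a_y)=\Hom^*(p,y)=0$. Then $a_y$, and so also its truncation $a^-$, lies in $\sN^0$. By \eqref{eq:lift}, $r\in a^-*\lambda y$, whence $\Hom^*(s,r)=0$.

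Next, let $\rho r\to\rho r'$ be an arrow, so that $\Hom(r,\Sigma^i\lambda r')\neq0$ for some $i>0$. Then $\Hom(r,\Sigma^ir')\neq0$ or $\Hom^*(r,a_{r'})\neq0$. By Lemma~\ref{lem:approx}, $a_{r'}$ is built from members of $\sS$ having a path to $r'$ in $Q(\sS\sqcup\sR)$. In either case there is a non-trivial path from $r$ to $r'$. So a ray in $Q(\rho\sR)$ gives one in $Q(\sS\sqcup\sR)$.

Finally, take a ray in $Q(\sS\sqcup\sR)$, which we may assume has constant degree. It passes through $\sR$ infinitely often, as $Q(\sS)$ has no ray. Let $r\to\cdots\to r'$ be the segment between two consecutive visits, and let $m$ be the uniserial object of Lemma~\ref{lem:uniserial}. Its top and socle lie in $\sR$, so $m\in\sZ$, and $\rho m$ is indecomposable by Lemma~\ref{lem:reduction}. Since $\rho$ kills the other factors of $m$, there is a triangle $\rho r'\to\rho m\to\rho r$. It cannot split, so there is an arrow $\rho r\to\rho r'$. These arrows form a ray.
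\end{proof}

\subsection{The spherical case}\label{sec:spherical}
Let $\sH$ be the category of finite-dimensional graded $\kk[X]$-modules, with $\deg X=1$. A simple module is a $(-w)$-spherical generator of $\sC$, so $\sC\simeq\sT_{-w}$ by \cite[Theorem 2.1]{KYZ}.

Let $\sS$ be a $w$-Riedtmann configuration, viewed as a set of arcs. Its arcs neither cross nor share endpoints, and there are finitely many outer-isolated vertices \cite[\S1.4]{CS17}. Local finiteness is automatic. Indeed, it can be tested on simple modules, and a layer has at most one member with a given top and at most one with a given socle.

A layer consists of the arcs of $\sS$ whose left endpoints lie in one residue class modulo $w+1$. By \cite[\S1.5]{CS17}, its Ext-quiver has an arrow $b\to a$ exactly when the left endpoint of $a$ immediately follows the right endpoint of $b$. So a ray is an infinite row of adjacent arcs. An overarc of one arc in such a row would cover the whole row, so there is none.

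Conversely, suppose some arc has no overarc. Then every vertex has only finitely many overarcs. So all but finitely many vertices lie on or under arcs without overarcs, and far enough to the right these arcs form a ray. Thus $\sS$ is bounded if and only if every arc has an overarc, and Theorem~\ref{B} specialises to \cite[Theorem A]{CS17}.

\begin{remark}\label{rem:fails}
The simple objects of this $\sH$ form a simple-minded collection inside $\sF$, and its quiver has rays. So, unlike in \cite{CSPP}, boundedness cannot be omitted from Theorem~\ref{thm:class}(3).
\end{remark}

\begin{example}
In general, local finiteness cannot be omitted either. Let $\sH$ consist of the finite-dimensional representations of the zigzag quiver of type $A_\infty^\infty$; see \cite[\S III.3]{RV}. Its two regular components give mutually orthogonal copies of $\sT_{-w}$ in $\sC$. Choose a $w$-simple-minded system in each, and let $\sS$ be their union. It has no rays. Every non-zero object of $\sC$ receives a non-zero map from one of the two copies, so $\sS$ is a $w$-Riedtmann configuration. But $\sS$ does not generate $\sD$, so it is not simple-minded.
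\end{example}

\section{Existence and completions}

Call $\sD$ \emph{exhaustible} if it is the union of an ascending sequence of exceptional subcategories. A \emph{locally bounded tilting subcategory} is a subcategory $\sP=\add\sP\subseteq\sH$ with $\Ext^1(\sP,\sP)=0$ and $\thick\sP=\sD$, in which each object has non-zero maps to and from only finitely many indecomposables.

\begin{theorem}\label{thm:exist}
Consider the following conditions:
\begin{enumerate}
\item $\sD$ is exhaustible;
\item $\sH$ has a locally bounded tilting subcategory;
\item $\sC$ has a $w$-simple-minded system.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\sH$ is connected, all three are equivalent.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $0=\sE_0\subseteq\sE_1\subseteq\cdots$ be exceptional with union $\sD$. Passing to a subsequence, assume $\SSS^{\pm1}\sE_n\subseteq\sE_{n+1}$. For $n\geq1$, take complements on alternate sides:
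\[
\sA_n=\sE_n\cap{}^\perp\sE_{n-1}\quad(n\text{ odd}),\qquad\sA_n=\sE_n\cap\sE_{n-1}^\perp\quad(n\text{ even}).
\]
These are exceptional by Lemma~\ref{lem:known}(4), and together they generate $\sD$. By Serre duality, $\sA_n$ is perpendicular to $\sE_{n-2}$ on both sides. Thus $\Hom^*(\sA_m,\sA_n)=0$ unless $m=n$, or $m$ is even and $n=m\pm1$.

Choose rigid generators $t_n\in\sH$ of $\sA_n$, and put $t_0=0$. For $n$ even let $p_n=t_n$. For $n$ odd take the universal extension
\[
0\to t_n\to p_n\to(t_{n-1}\oplus t_{n+1})^{d_n}\to0 .
\]
Lemma~\ref{lem:known}(3) and the vanishing above give $\Ext^1(t_m,p_n)=0$ for all $m,n$, and hence $\Ext^1(p_m,p_n)=0$. Also $\Hom(p_m,p_n)=0$ for $|m-n|\geq4$. So $\sP=\add\{p_n\}$ is as required.

$(2)\Rightarrow(3)$. The natural functor $\mathsf K^b(\sP)\to\sD$ is an equivalence. The indecomposable projective and injective $\sP$-modules have finite length. We obtain a fully faithful functor $\sD\to\sD^b(\md\sP)$ sending $x$ to a complex with cohomology $H^i=\Hom(-,\Sigma^ix)|_\sP$. If $x$ is indecomposable of degree $d$, this vanishes unless $i+d\in\{0,1\}$.

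Let $L$ be a simple $\sP$-module. The first three terms of its projective resolution give an object of $\sD$ with $H^0=L$ and $H^i=0$ for $i\neq0,-2$. The indecomposable summand carrying $H^0$ has degree $0$ or $1$, so its $H^{-2}$ vanishes and it corresponds to $L$. If this summand is $\Sigma x$ with $x\in\sH$, then $\Ext^1(\sP,x)\neq0$, so $x$ is not injective. Therefore the simple $\sP$-modules form a simple-minded collection $\sS$ of $\sD$ contained in $\sF$.

This collection is locally finite, because that can be tested on $\sP$. By Lemmas~\ref{lem:layers}(2) and \ref{lem:uniserial}, a ray would give arbitrarily long uniserial $\sP$-modules with a fixed socle or a fixed top, which is impossible. Now apply Theorem~\ref{thm:class}.

$(3)\Rightarrow(1)$ for $\sH$ connected. Let $\sS$ be a $w$-simple-minded system. It generates $\sD$, so the connected components of $Q(\sS)$ decompose $\sD$. Hence $Q(\sS)$ is connected. Each vertex has finitely many neighbours, so $\sS$ is countable. As there are no oriented cycles, every finite subset of $\sS$ can be ordered into an exceptional sequence.
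\end{proof}

\begin{theorem}\label{thm:complete}
Let $\sD$ be exhaustible. A $w$-orthogonal collection $\sS$ in $\sC$ is contained in a $w$-simple-minded system if and only if it is bounded.
\end{theorem}
\begin{proof}
Subsets of bounded collections are bounded, so the condition is necessary. Let $\sS$ be bounded, and use the notation of Subsection~\ref{sec:reduction}. By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:exist}, it suffices to show that $\sD'$ is exhaustible. Since $\sD'=\rho\sD$ is generated by countably many objects, we need only show that each $x\in\sH'$ lies in an exceptional subcategory of $\sD'$.

Choose an exceptional subcategory $\sE=\thick e$ of $\sD$ containing $x$, of minimal rank. By Lemma~\ref{lem:known}(4),
\begin{equation}\label{eq:minrank}
\Hom^*(x,z)\neq0\quad\text{for every exceptional object }z\in\sE,
\end{equation}
since otherwise $x\in\sE\cap{}^\perp z$. Choose a finite subset $\sG\subseteq\sS$ with $b_e\in\thick\sG$, and a rigid generator $u\in\sH$ of $\thick\sG$. Form the triangle $u'\to u\to u''$ with $u'\in\sE$ and $u''\in\sE^\perp$.

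We claim that $u'\in\sH$. Each indecomposable summand of $u'$ has a non-zero map to $u$, so has degree $0$ or $-1$. Suppose $\Sigma^{-1}z$ is such a summand with $z\in\sH$. Then $\Ext^1(z,z)$ is a summand of $\Hom(z,\Sigma^2u')=\Hom(z,\Sigma^2u)=0$, so $z$ is exceptional. But $\Hom^*(x,u')=\Hom^*(x,u)=0$, which contradicts \eqref{eq:minrank}.

For $i>0$, the space $\Hom(u'',\Sigma^iu'')=\Hom(u,\Sigma^iu'')$ lies in an exact sequence between $\Hom(u,\Sigma^iu)=0$ and $\Hom(u,\Sigma^{i+1}u')=0$. So $\thick u''$ is exceptional by Lemma~\ref{lem:known}(2). Since $u''\in\sE^\perp$, the subcategory
\[
\sE'=\thick(e,u'')=\thick(e,\sG)=\thick(\rho e,\sG)
\]
is exceptional too. By Lemma~\ref{lem:known}(4), so is $\sE'\cap{}^\perp\sG=\thick(\rho e)$. This lies in $\sD'$ and contains $\rho x=x$.
\end{proof}

\section{Mutations in $\sC_{-w}(\sH)$}

A \emph{mutation} at $s$ of a $w$-simple-minded system or $w$-Riedtmann configuration $\sS$ is a collection of the same kind of the form $(\sS\setminus\{s\})\cup\{s^*\}$ with $s^*\notin\sS$.

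\subsection{Counting replacements}

\begin{theorem}\label{thm:count}
Let $\sS$ be a $w$-simple-minded system in $\sC$ and $s\in\sS$. Exactly $w$ $w$-orthogonal collections properly contain $\sS\setminus\{s\}$. Each is a $w$-simple-minded system obtained by adding one object. The added objects are $s,Rs,\dots,R^{w-1}s$, where $Rx$ is the cone of the minimal right $\extn{\sS\setminus\{s\}}$-approximation of $\Sigma x$ in $\sC$.
\end{theorem}
\begin{proof}
Reduce at $\sS\setminus\{s\}$. By Proposition~\ref{prop:reduction}, $\rho s$ is an exceptional generator of $\sD'$, so $\sH'\simeq\md\kk$. The indecomposables of $\sF'$ are $\kk,\Sigma\kk,\dots,\Sigma^{w-1}\kk$. Each forms a $w$-simple-minded system, and no two are $\infty$-orthogonal. This proves the first two claims.

By \cite[Theorems A and B]{CSP}, the image of $\sZ$ in $\sC$ is triangulated with suspension $R$, and $\{s\}$ is a $w$-simple-minded system in it. So $\Hom_\sC(R^is,s)=0$ for $0<i<w$. Hence $s,\dots,R^{w-1}s$ are $w$ distinct indecomposables of $\sZ$.
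\end{proof}

Reduction is not available for a general Riedtmann configuration, so we argue directly. An indecomposable of $\sH$ is \emph{directing} if it lies on no cycle of non-zero non-isomorphisms between indecomposables of $\sH$. We use the same word for its shifts in $\sF$.

\begin{theorem}\label{thm:riedtmann}
A $w$-Riedtmann configuration $\sS$ in $\sC$ has at most $w$ mutations at $s\in\sS$. If $s$ is directing, it has at most $w-1$.
\end{theorem}
\begin{proof}
Put $\sR=\sS\setminus\{s\}$, and call $t\notin\sR$ a \emph{complement} if $\sR\cup\{t\}$ is a $w$-Riedtmann configuration. We show that there is at most one complement in each of the degrees $0,\dots,w$.

Let $a,b$ be complements of the same degree. After applying a shift in $\sC$ and lifting again, we may assume $a,b\in\sH$. Let $\sR^0$ and $\sR^+$ consist of the members of $\sR$ of degree zero and of positive degree. The wide subcategory $\sW=\sH\cap{}^\perp\sR^+$ contains $a$ and $b$, by $\infty$-orthogonality. Let $x\in\sW$, $r\in\sR\cup\{a\}$ and $0\leq i<w$. By Lemma~\ref{lem:hom}, $\Hom_\sC(\Sigma^ir,x)=\Hom(\Sigma^ir,x)$, and this vanishes unless $i=0=\deg r$. So every non-zero object of $\sW$ receives a non-zero map from $\sR^0\cup\{a\}$.

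Applied to $b$, this gives a non-zero map $f\colon a\to b$. Its kernel lies in $\sW$. The kernel receives no non-zero map from $\sR^0$, because $a$ does not. It receives none from $a$, because $\Hom(a,a)=\kk$. So $f$ is a monomorphism. By symmetry there is a monomorphism $b\to a$. Both composites are non-zero scalars, so $a\simeq b$. This proves the first bound.

Now suppose there are $w+1$ complements $t_i=\Sigma^ia_i$, with $a_i\in\sH$ and $0\leq i\leq w$. For $i<j$ and $0\leq k\leq w$, Lemma~\ref{lem:hom} gives
\[
\Hom_\sC(\Sigma^k\sR,t_j)=0\qquad\text{and}\qquad\Hom_\sC(\Sigma^kt_i,t_j)=\Ext^{j-i-k}(a_i,a_j).
\]
Test $\sR\cup\{t_i\}$ against $\Sigma^{-1}t_{i+1}$. The relevant range is $1\leq k\leq w$, so $\Hom(a_i,a_{i+1})\neq0$. Next test $\sR\cup\{t_0\}$ against $t_w$. The range is now $0\leq k<w$, so $\Ext^1(a_0,a_w)\neq0$. An indecomposable summand $m$ of the middle term of a non-split extension gives non-zero non-isomorphisms $a_w\to m\to a_0$. So every $a_i$ lies on a cycle, and $s$ is not directing.
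\end{proof}

\begin{example}
Let $\sH$ be the category of finite length $\kk[[X]]$-modules, with simple object $a$. Every non-zero $x\in\sH$ has $\Hom(a,x)\neq0\neq\Ext^1(a,x)$. So each of $\{a\},\{\Sigma a\},\dots,\{\Sigma^wa\}$ is a $w$-Riedtmann configuration, and the bound $w$ is attained. The bound $w-1$ is attained in $\sT_{-w}$. There the indecomposables of $\sH$ are intervals, and a non-zero map moves both endpoints weakly in a fixed direction, so all of them are directing.
\end{example}

\begin{remark}\label{rem:general}
No upper bound holds in all $(-w)$-CY categories. Let $A=\kk[X,Y]/(X^2,Y^2)$, with $\deg X=0$, $\deg Y=1-w$ and zero differential. By \cite{J1}, the stable category of Cohen--Macaulay dg $A$-modules is $(-w)$-CY, and $\{\kk\}$ is a $w$-simple-minded system in it. The positive self-extensions of $\kk$ there are the spaces $\Ext^i_A(\kk,\kk)$, of dimension $\lfloor i/w\rfloor+1$. So the shifts of $\kk$ are pairwise non-isomorphic, and they give infinitely many mutations.
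\end{remark}

\subsection{Transitivity}
Put $c=1$ if $w\geq2$ and $c=2$ if $w=1$, so that a move replaces at most $c$ objects. A sequence of systems \emph{converges} to $\sS'$ if each member of $\sS'$ belongs to all terms from some point on. Infinite sequences of flips of triangulations are studied in \cite{BG}.

\begin{theorem}\label{thm:trans}
Let $\sS,\sS'$ be $w$-simple-minded systems in $\sC$.
\begin{enumerate}
\item If $\sS\setminus\sS'$ is finite, then $\sS$ and $\sS'$ are joined by finitely many moves which fix $\sS\cap\sS'$.
\item If $\sH$ is connected, some sequence of moves starting at $\sS$ converges to $\sS'$.
\end{enumerate}
\end{theorem}

Let $\Gamma$ be the graph whose vertices are the members of $w$-simple-minded systems of $\sC$, with an edge $x\sim y$ if $x$ and $y$ lie in a common system. The suspension acts on $\Gamma$.

\begin{lemma}\label{lem:graph}
If $\sD$ is exceptional of rank $n>c$, then $\Gamma$ is connected.
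\end{lemma}
\begin{proof}
By Theorem~\ref{thm:complete}, the vertices are the images of the exceptional objects, and the edges are the bounded $w$-orthogonal collections with two members. By a \emph{pair} $(e,f)$ we mean exceptional objects $e,f\in\sH$ with $\Hom^*(e,f)=0$. For a pair we have:
\begin{enumerate}
\item[(i)] $e\sim f$ if $\Hom(f,e)=0$;
\item[(ii)] $e\sim\Sigma^if$ for $1\leq i\leq w$, unless $i=w$, $e$ is projective and $f$ is injective.
\end{enumerate}
Both follow from Lemmas~\ref{lem:hom} and \ref{lem:layers} when the two objects lie in $\sF$. In the remaining case of (ii), $i=w$ and $e$ is not projective. Then $\SSS e\in\sF$ has degree $1$ and $\Hom^*(f,\SSS e)=0$. So $f\sim\SSS e$, and $\SSS e\simeq\Sigma^{-w}e$ in $\sC$.

If $e$ is projective and $f$ is injective, a non-zero map $f\to e$ would be an isomorphism, so (i) applies. Thus in every pair, $e$ is adjacent to some shift of $f$. A braid move keeps at least one term of a generating exceptional sequence. So by Lemma~\ref{lem:known}(4), $\Sigma$ permutes the components of $\Gamma$ transitively. It remains to find one vertex $x$ in the same component as $\Sigma x$.

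If $\sH$ is a product of two non-zero categories, each vertex from one factor is adjacent to each vertex from the other, and we are done. Otherwise we may replace $\sH$ by a derived equivalent category, which does not change $\Gamma$. By \cite{Ha} there are two cases.

\Case{$\sH=\md\kk Q$} Number the simple modules so that $(e_i,e_j)$ is a pair for $i<j$. These pairs satisfy the hypothesis of (i). If $w\geq2$, then $e_2\sim e_1\sim\Sigma e_2$. If $w=1$, then $n\geq3$, and $e_2$ is not both projective and injective since $Q$ is connected. So one of the pairs $(e,f)=(e_1,e_2)$, $(e_2,e_3)$ has $f\sim e\sim\Sigma f$.

\Case{$\sH=\coh\mathbb X$} There are no non-zero injectives. If $w\geq2$, any pair has $\Sigma f\sim e\sim\Sigma^2f$. If $w=1$, a system has $n\geq3$ members, all of degree $0$ or $1$. Two of them have the same degree. As there are no oriented cycles, they yield a pair with $\Hom(f,e)=0$. Then $f\sim e\sim\Sigma f$.
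\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
(1) Reduce at $\sS\cap\sS'$, using Proposition~\ref{prop:reduction}. It then suffices to show that if $\sD$ is exceptional of rank $n$, any two systems are joined by moves. Each system is a basis of $K_0(\sD)$ by Theorem~\ref{thm:class}, so it has $n$ members. The claim is therefore clear for $n\leq c$.

Let $n>c$. Two systems with a common member are joined, by reduction at that member and induction on $n$. For arbitrary systems, Lemma~\ref{lem:graph} gives a path in $\Gamma$ from a member of one to a member of the other. Choosing a system containing each edge gives a chain of systems in which consecutive terms have a common member.

(2) By Theorem~\ref{thm:exist} and its proof, $\sD$ is exhaustible and $\sS'$ is countable. Let $\sR\subseteq\sS'$ be finite, and put $\sS^0=\sS\cap\sR^\perp\cap{}^\perp\sR$. This is cofinite in $\sS$ by local finiteness. The collection $\sS^0\sqcup\sR$ is $w$-orthogonal. It is bounded, since its quiver is the disjoint union of $Q(\sS^0)$ and $Q(\sR)$. By Theorem~\ref{thm:complete} it lies in a system $\sS''$. By (1), finitely many moves lead from $\sS$ to $\sS''\supseteq\sR$, and they fix $\sS\cap\sR$.

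Apply this successively to finite sets $\sR^1\subseteq\sR^2\subseteq\cdots$ with union $\sS'$. After the $k$-th stage, every term contains $\sR^k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} Baur, K., Gratz, S., Transfinite mutations in the completed infinity-gon, \emph{J. Combin. Theory Ser. A} \textbf{155} (2018).
\bibitem{BvR} Berg, C.F., van Roosmalen, A.-C., Representations of thread quivers, \emph{Proc. Lond. Math. Soc.} \textbf{108} (2014).
\bibitem{Bo} Bongartz, K., Tilted algebras, in \emph{Lecture Notes in Math.} \textbf{903}, Springer, 1981.
\bibitem{BCPW} Broomhead, N., Coelho Sim\~oes, R., Pauksztello, D., Woolf, J., Simple tilts of length hearts and simple-minded mutation, arXiv:2401.02947.
\bibitem{Br} Br\"uning, K., Thick subcategories of the derived category of a hereditary algebra, \emph{Homology Homotopy Appl.} \textbf{9} (2007).
\bibitem{CS12} Coelho Sim\~oes, R., Hom-configurations and noncrossing partitions, \emph{J. Algebraic Combin.} \textbf{35} (2012).
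\bibitem{CS17} Coelho Sim\~oes, R., Mutations of simple-minded systems in Calabi-Yau categories generated by a spherical object, \emph{Forum Math.} \textbf{29} (2017), arXiv:1512.09321.
\bibitem{CSP} Coelho Sim\~oes, R., Pauksztello, D., Simple-minded systems and reduction for negative Calabi-Yau triangulated categories, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), arXiv:1808.02519.
\bibitem{CSPP} Coelho Sim\~oes, R., Pauksztello, D., Ploog, D., Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions, \emph{Compos. Math.} \textbf{158} (2022), arXiv:2004.00604.
\bibitem{CB} Crawley-Boevey, W., Exceptional sequences of representations of quivers, in \emph{CMS Conf. Proc.} \textbf{14}, 1993.
\bibitem{DF} Dai, W., Fu, C., A reduction approach to silting objects for derived categories of hereditary categories, \emph{Colloq. Math.} \textbf{170} (2022).
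\bibitem{Du} Dugas, A., Torsion pairs and simple-minded systems in triangulated categories, \emph{Appl. Categ. Structures} \textbf{23} (2015).
\bibitem{Fu} Fushimi, R., Cluster Morita theorem for negative cluster categories, arXiv:2609.10396.
\bibitem{Ha} Happel, D., A characterization of hereditary categories with tilting object, \emph{Invent. Math.} \textbf{144} (2001).
\bibitem{HR} Happel, D., Ringel, C.M., Tilted algebras, \emph{Trans. Amer. Math. Soc.} \textbf{274} (1982).
\bibitem{IJ} Iyama, O., Jin, H., Positive Fuss-Catalan numbers and simple-minded systems in negative Calabi-Yau categories, arXiv:2002.09952.
\bibitem{J1} Jin, H., Cohen-Macaulay differential graded modules and negative Calabi-Yau configurations, \emph{Adv. Math.} \textbf{374} (2020), arXiv:1812.03737.
\bibitem{J2} Jin, H., Reductions of triangulated categories and simple-minded collections, arXiv:1907.05114.
\bibitem{Ke} Keller, B., On triangulated orbit categories, \emph{Doc. Math.} \textbf{10} (2005).
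\bibitem{KYZ} Keller, B., Yang, D., Zhou, G., The Hall algebra of a spherical object, \emph{J. London Math. Soc.} \textbf{80} (2009).
\bibitem{KL} Koenig, S., Liu, Y., Simple-minded systems in stable module categories, \emph{Q. J. Math.} \textbf{63} (2012).
\bibitem{Me} Meltzer, H., Exceptional sequences for canonical algebras, \emph{Arch. Math.} \textbf{64} (1995).
\bibitem{RV} Reiten, I., Van den Bergh, M., Noetherian hereditary abelian categories satisfying Serre duality, \emph{J. Amer. Math. Soc.} \textbf{15} (2002).
\bibitem{Ri} Ringel, C.M., Representations of $K$-species and bimodules, \emph{J. Algebra} \textbf{41} (1976).
\end{thebibliography}
\end{document}
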